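\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\1}{\mathbf 1}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\THam}{\widetilde{\Ham}}
\newcommand{\End}{{\rm End}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cv}{c_1^{\rm Vert}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NI}{\smallskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
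\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Shift operators and the descent of spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff showed that, outside one exceptional case, the asymptotic spectral invariants of a closed symplectic manifold with undeformed quantum product descend to the Hamiltonian group. We prove that on every such manifold all Seidel elements are rational multiples of the unit, so that the spectral invariants themselves descend. The Seidel elements have the same form on Calabi--Yau manifolds and on K\"ahler manifolds with nef canonical class. The method also applies to uniruled manifolds. The spectral invariants of a smooth complete intersection descend if and only if it is neither a projective space nor a quadric. In dimension $2n$, the asymptotic invariants descend whenever the minimal Chern number is at least $n$, unless the manifold has the even Betti numbers of a $\C P^{n-1}$-bundle over a surface; this exception does occur. The main tool is a shift operator for an arbitrary Hamiltonian loop.
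\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension $2n>0$, $\Ham$ is its Hamiltonian group, and $\THam$ is the universal cover of $\Ham$. The work of Schwarz \cite{Sch}, Oh \cite{Oh} and Usher \cite{U} attaches to each nonzero $a\in QH_*(M)$ a {\it spectral invariant} $c(a,\cdot):\THam\to\R$. Its {\it asymptotic} version is
$$
\overline c(a,\widetilde\phi)=\liminf_{k\to\infty}c(a,\widetilde\phi^{\,k})/k.
$$
These functions are said to {\it descend} if they factor through $\Ham$. Whether they do is decided by the Seidel representation $\Ss:\pi_1(\Ham)\to QH_*(M)^\times$ of \cite{Sei}. We call this representation {\it trivial} if every $\Ss(\ga)$ is a rational multiple of the unit $\1$. In that case all spectral invariants descend.

Schwarz proved descent when $[\om]$ and $c_1$ vanish on $\pi_2(M)$, and Entov--Polterovich \cite{EP1} proved it for the asymptotic invariants of $\C P^n$. McDuff \cite{Mc} found two much more general criteria. Write $N$ for the minimal Chern number, with $N=\infty$ if $c_1$ vanishes on $\pi_2(M)$. Her first theorem says that the asymptotic invariants descend if the quantum product is undeformed, except possibly for spherically monotone manifolds with $b_2=1$ and $N\le n$. Her second treats negatively monotone manifolds, manifolds with $N\ge n+1$, and those with $N=n$ and $b_2>1$ that are not {\it strongly uniruled}. (The latter means that $\langle pt,a,b\rangle_\be\ne0$ for some $a,b$ and $\be\neq0$.) It requires her {\it condition} (D): the subring of $H^{ev}(M)$ generated by $H^2(M)$ has a complement that is orthogonal to it both for the intersection form and for all two-point Gromov--Witten invariants. Branson \cite{Br} adapted her argument to monotone manifolds that satisfy (D) and whose Seidel elements have finite order modulo the Novikov ring.

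We first strengthen the conclusion of the first theorem and remove its exception. Call a class $\be\ne0$ {\it active} if the genus zero invariant $\langle a,b\rangle_\be$ is nonzero for some $a,b\in H^{ev}(M)$. If the quantum product is undeformed, there are no active classes.

\begin{thm}\label{thm:1}
If $QH_*(M)$ is undeformed, then the Seidel representation of $(M,\om)$ is trivial, and hence all spectral invariants descend to $\Ham$. The same holds under either of the following weaker assumptions.

\NI{\rm (a)} Every active class has $c_1(\be)=0$.

\NI{\rm (b)} Every active class has $c_1(\be)\le0$, and $M$ satisfies the hard Lefschetz condition or condition {\rm (D)}.
\end{thm}

Case (a) includes all manifolds on which either $c_1$ or $[\om]$ vanishes on $\pi_2(M)$. Case (b) includes all K\"ahler manifolds with nef canonical class.

The next result dispenses with condition (D) in the whole range $N\ge n$.

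\begin{thm}\label{thm:2}
{\rm (i)} If $N\ge n+2$, or if $N\ge n$ and $(M,\om)$ is not strongly uniruled, then the Seidel representation is trivial.

\NI{\rm (ii)} If $N\ge n$, the asymptotic spectral invariants descend, except possibly when $N=n\ge2$, $(M,\om)$ is strongly uniruled, and
$$
b_2=b_4=\dots=b_{2n-2}=2.
$$

\NI{\rm (iii)} If $b_2=1$ and {\rm (D)} holds, the asymptotic spectral invariants descend for every value of $N$.
\end{thm}

Part (ii) settles the case $N=n$, $b_2=1$, which was left open in \cite[Remark~1.4(iii)]{Mc}. Part (iii) applies, for instance, to every $6$-manifold with $b_2=1$.

None of the results quoted above gives descent of the spectral invariants themselves on a strongly uniruled manifold. For complete intersections, including the Fano ones, we can say exactly when this happens.

\begin{thm}\label{thm:3}
Let $M$ be a smooth complete intersection in a complex projective space, with the Fubini--Study form. Its asymptotic spectral invariants always descend. Its spectral invariants descend if and only if $M$ has degree at least $3$, and in this case the Seidel representation is trivial.
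\end{thm}

\begin{rmk}
(i) When the Seidel elements have integer coefficients, as on monotone manifolds, triviality means that $\Ss(\ga)=\pm\1$. We do not determine the sign.

\NI (ii) Suppose only that $c_1\le0$ on active classes, as in the negatively monotone case. Proposition~\ref{prop:neg} shows that $\Ss(\ga)$ is then a rational multiple of $\1$ plus terms of negative valuation, which is enough for descent. We have not been able to show that these extra terms vanish without one of the assumptions in Theorem~\ref{thm:1}.
\end{rmk}

\begin{cor}
Whenever one of the above theorems gives descent, the area pseudonorm $\rho^++\rho^-$ considered in \cite{Mc} is an unbounded norm on $\Ham$.
\end{cor}
\begin{proof} Apply \cite[Lemma~2.8]{Mc}.\end{proof}

The following examples show that the exception in Theorem~\ref{thm:2} is needed, and that its range cannot be enlarged even when $b_2=1$. The case $n=2$ of (i) is close to Ostrover's examples \cite{Os}.

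\begin{prop}\label{prop:ex}
The asymptotic spectral invariants do not descend for

\NI{\rm (i)} $T^2\times\C P^{n-1}$, where $n\ge2$ and the torus has large area; here $N=n$;

\NI{\rm (ii)} a smooth hyperplane section of the Grassmannian $G(2,5)$; here $N=n-1$ and $b_2=1$.
\end{prop}

Finally, we extend \cite[Proposition~1.8(ii)]{Mc} from dimension four to all dimensions.

\begin{prop}\label{prop:bl}
Let $M$ be a one point blow up of a closed symplectic manifold $X$ of dimension at least $4$, where $[\om_X]$ and $c_1(X)$ vanish on $\pi_2(X)$. Then the asymptotic spectral invariants of $M$ descend.
\end{prop}

In particular, the Calabi quasimorphism on the blow up of $T^{2n}$ (see \cite{Mcu,EP2}) is defined on $\Ham$.

All the positive results come from one identity, Proposition~\ref{prop:key}. For a circle action, the Seidel element is known to lift to a {\it shift operator} on equivariant quantum cohomology that commutes with the quantum connection \cite{OP,BMO,Ir}. A general loop has no equivariant cohomology. We use instead the quantum cohomology of the associated bundle over $S^2$, counting curves of every degree over the base, and we take the logarithm of the resulting operator. This substitute is suggested by the Fourier duality between equivariant quantum cohomology and that of a symplectic quotient, due to Teleman \cite{Te} and Iritani--Koto \cite{IK}, although we use none of their results. The strategy of identifying the coupling class through its top power follows \cite{Sch,Mc}, and the integrality of Seidel elements was exploited earlier in \cite{Br}.

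\section{Spectral invariants and Seidel elements}

As in \cite{Mc}, we use the rational genus zero Gromov--Witten invariants of closed symplectic manifolds \cite{FO,Mcq}. We need their deformation invariance, the dimension, unit and divisor axioms, and the associativity of the quantum product.

\subsection{The criterion for descent}

A loop $\ga$ in $\Ham$ defines by clutching a bundle $M\to P\to S^2$ with symplectic total space. Let $\eps\in H^2(P)$ be dual to the fiber, let $\cv$ be the vertical Chern class, and let $u_\ga$ be the {\it coupling class}, the unique extension of $[\om]$ with $u_\ga^{n+1}=0$. A {\it section class} is a spherical class $\si\in H_2(P)$ with $\eps(\si)=1$. Two section classes differ by a spherical class of $M$.

By \cite{LMP,Mcq}, the restriction $H^*(P;\Q)\to H^*(M;\Q)$ is onto. For $a\in H^*(M)$ we write $\eps a$ for the product of $\eps$ with any extension of $a$. For $\be\in H_2(M)$ one has
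\begin{equation}\label{eq:fib}
\langle\eps a,v,w\rangle^P_\be=\langle a,v|_M,w|_M\rangle^M_\be;
\end{equation}
see \cite[Lemma~4.1]{Mc}. Define $S_\si\in H^{-2\cv(\si)}(M;\Q)$ by $\int_MS_\si\, a=\langle\eps a\rangle^P_\si$. The {\it Seidel element} is the sum over section classes
$$
\Ss(\ga)=\sum_\si{\rm PD}(S_\si)\otimes q^{-\cv(\si)}t^{-u_\ga(\si)}\in QH_*(M).
$$
The map $\Ss$ is a homomorphism into the group of units \cite{Sei,LMP,Mcq}. Let $\nu(\Ss(\ga))$ be the largest exponent of $t$ that occurs in $\Ss(\ga)$.

\begin{prop}[{\cite[Proposition~2.3]{Mc}}]\label{prop:des}
The spectral invariants descend if and only if $\nu(\Ss(\ga))=0$ for all $\ga$. The asymptotic ones descend if and only if $\nu(\Ss(\ga))\ge0$ and $\nu(\Ss(\ga^k))/k\to0$ for all $\ga$.
\end{prop}

\subsection{Quantum cohomology}\label{ss:qh}

Fix a subspace $W\subset H^2(M;\R)$ containing $[\om]$ and $c_1$. Let $\Gamma$ be the rational span of the spherical classes of $M$, modulo those on which $W$ vanishes. Invariants indexed by $\Gamma$ are summed over the corresponding homology classes. Order $\Gamma$ lexicographically, using a basis of $W$ that begins with $[\om]$.

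Let $K$ be the field of series $\sum_{\be\in\Gamma}f_\be Q^\be$ with $f_\be\in\C$ and well ordered support. It is algebraically closed, because $\Gamma$ is divisible. We call $f_0$ the {\it constant term}, and write $K_{\ge0}$ and $K_{>0}$ for the series supported in $\be\ge0$ and $\be>0$. Each $D\in W$ defines a derivation $\p_DQ^\be=D(\be)Q^\be$.

Put $H=H^{ev}(M;\C)$ and $H_K=H\otimes K$, with the quantum product $*$. We halve all degrees: $H^{2j}(M)$ has degree $j$, the monomial $Q^\be$ has degree $c_1(\be)$, and the formal variable $z$ used below has degree $1$. Quantum multiplication by $D\in W$ is the operator
$$
U_D=D\cup{}+\sum_{\be>0}D(\be)\,Q^\be G_\be,\qquad\int_M(G_\be a)\,b=\langle a,b\rangle_\be .
$$
It is self-adjoint, and $G_\be$ raises degree by $1-c_1(\be)$.

Now fix $\ga$ and a section class $\si$, and put
$$
S=\sum_\be S_{\si+\be}\,Q^\be\in H_K .
$$
This element is homogeneous of degree $-\cv(\si)$. It is invertible, since the determinant of $S*$ specializes, up to a monomial, to that of $\Ss(\ga)*$.

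Choose a degree preserving linear extension map $a\mapsto\tilde a$ from $H$ to $H_P=H^{ev}(P;\C)$ such that $\tilde D(\si)=0$ for all $D\in H^2(M)$. Then $H_P=\tilde H\oplus\eps H$. We may use an almost complex structure for which $P\to S^2$ is holomorphic, so only classes of nonnegative degree over $S^2$ have nonzero invariants. Thus
$$
\int_P(v\star v')\,v''=\sum_{d\ge0,\ \be}\langle v,v',v''\rangle^P_{d\si+\be}\;y^dQ^\be
$$
defines the quantum product on $H_P\otimes K[[y]]$. The coefficient of each $y^d$ lies in $K$ by Gromov compactness.

Modulo $y$, the divisor axiom gives $\eps\star{}=\eps\cup{}$, and (\ref{eq:fib}) says that restriction to $M$ is a ring homomorphism. Hence there are operators $V_D\in\End(H)\otimes K_{\ge0}$ of degree $0$, with $V_D1=0$, such that
\begin{equation}\label{eq:V}
\tilde D\star\tilde a\equiv\widetilde{U_Da}+\eps V_Da,\qquad\tilde D\star\eps a\equiv\eps U_Da\pmod y .
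\end{equation}
The constant terms describe the cup product of $P$. If $V_{D,0}$ is that of $V_D$, iteration gives
\begin{equation}\label{eq:top}
\tilde D^{n+1}=\eps\sum_{k=0}^nD^{n-k}\,V_{D,0}(D^k).
\end{equation}

\section{The main argument}

Here we prove Theorems~\ref{thm:1}--\ref{thm:3}, assuming Propositions~\ref{prop:key} and~\ref{prop:ci}. These two propositions are proved in \S\ref{s:calc}.

\subsection{The logarithm of the Seidel element}

Let $s_i\in K^\times$ be the distinct eigenvalues of $S*$, and let $e_i\in H_K$ be the corresponding idempotents. There is a unique nilpotent $\eta\in H_K$ with
$$
S=\Bigl(\sum s_ie_i\Bigr)*\exp\eta .
$$

\begin{prop}\label{prop:key}
For every $(M,\om)$, $\ga$ and $\si$ there are $E_i,Z\in\End(H)\otimes K[[z]]$ with $\sum E_i={\rm id}$, $E_i|_{z=0}=e_i*$ and $Z|_{z=0}=\eta*$, such that for all $D\in W$
\begin{align}
z\p_DE_i+[U_D,E_i]&=0,\label{eq:E}\\
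z\p_DZ+[U_D,Z]&=z\Bigl(V_D-\sum_i\frac{\p_Ds_i}{s_i}\,E_i\Bigr).\label{eq:Z}
\end{align}
\end{prop}

The strength of this statement is that $Z$ has no negative powers of $z$, whereas solving (\ref{eq:Z}) recursively in $Q$ introduces powers of $1/z$.

\subsection{Active classes with $c_1\le0$}

In this subsection $W=H^2(M;\R)$, and $H^+\subset H$ denotes the part of positive degree.

\begin{prop}\label{prop:neg}
Suppose that $c_1\le0$ on active classes. For every $\ga$ one can choose $\si$ so that $u_\ga(\si)=\cv(\si)=0$ and
$$
S=r\exp\eta,\qquad r\in\Q^\times,\quad\eta\in H^+\otimes K_{>0}.
$$
Under assumption {\rm (a)} or {\rm (b)} of Theorem~\ref{thm:1}, moreover, $\eta=0$.
\end{prop}

\begin{proof}
Fix $D_0\in W$ that is injective on $\Gamma$ and has $D_0^n\ne0$. Write $\p,U,V$ for $\p_{D_0},U_{D_0},V_{D_0}$. By hypothesis, $U$ raises cohomological degree by at least one. It follows that for $X\in\End(H)\otimes K[[z]]$,
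\begin{equation}\label{eq:pos}
\text{if $z\p X+[U,X]$ has coefficients in $K_{\ge0}$, then so does $X$.}
\end{equation}
Indeed, let $X^{(j)}$ be the part of $X$ that raises cohomological degree by $j$, where $-n\le j\le n$. Then $[U,X]^{(j)}$ involves only the $X^{(i)}$ with $i<j$. By induction $\p X^{(j)}$, and hence $X^{(j)}$, has coefficients in $K_{\ge0}$.

\NI{\it Step 1: $S$ has a single eigenvalue.}
By (\ref{eq:E}) and (\ref{eq:pos}), $e_i\in H\otimes K_{\ge0}$. Its constant term is an idempotent for the cup product, and so is $0$ or $1$. An idempotent in $H\otimes K_{>0}$ vanishes, as one sees from its leading exponent. Thus $e_i\in\{0,1\}$, and $S=s\exp\eta$ with $s\in K^\times$.

The subspace $H^+\otimes K=\ker U^n$ is an ideal, so the coefficient of $1$ is a ring homomorphism $H_K\to K$. Therefore $s$ is the coefficient of $1$ in $S$, and $\eta\in H^+\otimes K$. The leading term of $s$ comes from a section class with $\cv=0$, which we now take as $\si$. Then $S$, $s$ and $\eta$ have degree $0$, and $s\in r+K_{>0}$ with $r\in\Q^\times$. In particular $\p_Ds/s\in K_{>0}$ for all $D$.

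\NI{\it Step 2: constant terms.}
Equation (\ref{eq:Z}) is now homogeneous, so we may replace $Z$ by its part of degree $0$. By (\ref{eq:pos}) it has coefficients in $K_{\ge0}$. Its constant term has the form $\sum_{k=0}^nz^kA_k$, where $A_k\in\End(H)$ lowers degree by $k$. The constant term of $\eta$ lies in $H^0\cap H^+=0$. Hence $A_0=0$ and $\eta\in H^+\otimes K_{>0}$.

Taking constant terms in (\ref{eq:Z}) gives, for all $D\in W$,
\begin{equation}\label{eq:A}
[D\cup{},A_1]=V_{D,0},\qquad[D\cup{},A_k]=0\quad(k\ge2).
\end{equation}
By the first identity, the sum in (\ref{eq:top}) telescopes to $[D^{n+1}\cup{},A_1]1=0$. Thus $\widetilde{[\om]}$ is the coupling class, and $u_\ga(\si)=0$.

The second identity has three consequences for $k\ge2$.
\begin{enumerate}
\item $A_k$ takes values in $H^+$. For if $A_ka=c\cdot1$ with $a\in H^{2k}(M)$, then $c\,\om^n=A_k(\om^na)=0$.
\item $A_k$ vanishes on the subring generated by $H^2(M)$, since $A_k1=0$.
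\item $A_k=0$ if hard Lefschetz holds. For if $a\in H^{2j}(M)$ is primitive, then $\om^{n-2j+1}A_ka=0$, while multiplication by $\om^{n-2j+2k}$ is injective on $H^{2j-2k}(M)$.
\end{enumerate}

\NI{\it Step 3: solving for $Z$.}
Put $\ka=\p s/s$ and
$$
X=Z-zA_1,\qquad B=\sum_{k\ge2}z^kA_k,\qquad C=V-\ka-[U,A_1].
$$
Then $z\p X+[U,X]=zC$, and $X$ has constant term $B$. The operator $C$ does not involve $z$, and by (\ref{eq:A}) it has no constant term. Since $C1=-\ka+A_1D_0$, it follows that $C1=-\ka$.

Define $I$ termwise by $IQ^\be=Q^\be/D_0(\be)$ for $\be\ne0$ and $IQ^0=0$. Let $T(Y)=I[U,Y]$. The operator $T$ is nilpotent, because $U$ raises degree. Our equation becomes $X=B+IC-z^{-1}T(X)$, so that
$$
X=\sum_{j\ge0}(-z)^{-j}\,T^j(B+IC).
$$
Take the coefficient of $z^0$ and apply it to $1$. This gives
\begin{equation}\label{eq:eta}
\eta+I\ka=\sum_{k\ge2}(-1)^k\,T^k(A_k)\,1 .
\end{equation}
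Each coefficient on the right is a linear combination of classes
$$
G_1\cdots G_jA_kG_{j+1}\cdots G_k\,1,\qquad k\ge2,
$$
where each $G_i$ is either $D_0\cup{}$ or some $G_\be$. By (1) these classes lie in $H^+$. Hence $\ka=0$, that is, $s=r$.

Under assumption (a) every $G_i$ has degree $1$. The classes then lie also in $H^0$, and so vanish. Under (D) every $G_i$ preserves the subring generated by $H^2(M)$, and they vanish by (2). Under hard Lefschetz they vanish by (3). In each case (\ref{eq:eta}) gives $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Proposition~\ref{prop:neg} gives $\Ss(\ga)=r\1$. Now apply Proposition~\ref{prop:des}.
\end{proof}

\subsection{The coupling class in the monotone case}\label{ss:mon}

Suppose that $N<\infty$ and that $[\om]=\rho c_1$ on $\pi_2(M)$, with $\rho>0$. Choose $W$ so that each $D\in W$ equals a multiple $\rho_Dc_1$ on $\pi_2(M)$. Then $K$ consists of series in rational powers of one variable $Q$ of degree $N$.

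Let $m=-\cv(\si)$ be the degree of $S$. The characteristic polynomial of $S*$ is homogeneous, so each $s_i$ is a complex multiple of $Q^{m/N}$. Thus (\ref{eq:Z}) reads
\begin{equation}\label{eq:mon}
z\p_DZ+[U_D,Z]=z(V_D-\rho_Dm).
\end{equation}
If $Z_1$ is the coefficient of $z$ in $Z$, we obtain
\begin{equation}\label{eq:mon1}
V_D-\rho_Dm=\p_D(\eta*)+[U_D,Z_1].
\end{equation}
Let $\hat D=\tilde D-\rho_Dm\,\eps$. This is the extension of $D$ that equals $\rho_D\cv$ on section classes. Write $u_\ga=\hat\om+\ka(\ga)\eps$. The number $\ka(\ga)$ is Polterovich's action--Maslov invariant, and the next lemma is well known; cf.\ \cite{Br}.

\begin{lemma}\label{le:am}
The asymptotic spectral invariants descend if and only if $\ka(\ga)=0$, or equivalently $\hat\om^{n+1}=0$, for all $\ga$.
\end{lemma}
\begin{proof}
The elements $a\otimes(qt^\rho)^j$ with $a\in H_{2n-2j}(M)$ and $0\le j\le n$ span a subring of $QH_*(M)$, and this subring contains $t^{\ka(\ga)}\Ss(\ga)$. Hence $0\le\nu(\Ss(\ga^k))+k\ka(\ga)\le\rho n$ for $k\ge1$. Apply Proposition~\ref{prop:des}.
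\end{proof}

\begin{lemma}\label{le:tr}
Let $D\in W$ with $D^n\ne0$. If $U_D$ preserves the $K$-span of the cup powers $1,D,\dots,D^n$, then $\hat D^{n+1}=0$.
\end{lemma}
\begin{proof}
The intersection form is nondegenerate on this span. The orthogonal projection $\Pi\in\End(H)$ onto it commutes with the self-adjoint operator $U_D$. Multiply (\ref{eq:mon1}) by $\Pi$ and take the constant term of the trace. Both terms on the right contribute zero, so $\tr(\Pi V_{D,0})=(n+1)\rho_Dm$. By (\ref{eq:top}),
$$
\int_P\tilde D^{n+1}=\tr(\Pi V_{D,0})\int_MD^n=(n+1)\rho_Dm\int_MD^n,
$$
which is the assertion.
\end{proof}

\subsection{Large Chern number and complete intersections}

\begin{lemma}\label{le:betti}
Suppose that $N\ge n$ and that some active class has $c_1>0$. Then $N\le n+1$ and $(M,\om)$ is strongly uniruled. Moreover, either $b_2=1$, or $N=n\ge2$ and $b_{2j}=2$ for $0<j<n$.
\end{lemma}
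\begin{proof}
Take $W=H^2(M;\R)$, and let $\mu$ be dual to a point. If $\langle a,b\rangle_\be\ne0$, then
\begin{equation}\label{eq:dim}
\deg a+\deg b=n-1+c_1(\be).
\end{equation}
If also $c_1(\be)>0$, this forces $N\le c_1(\be)\le n+1$, and one of $a,b$ is a multiple of $\mu$. Hence $G_\be\mu\ne0$, and $M$ is strongly uniruled by the divisor axiom.

Assume from now on that $b_2\ge2$, so that $n\ge2$. Let $R_j\subset H_K$ consist of the elements of degree $j$ whose exponents satisfy $c_1(\be)\in N\Z$. Over the subfield $F\subset K$ of series of degree $0$, the space $R_j$ has dimension $\sum_{i\equiv j\ ({\rm mod}\ N)}b_{2i}$.

It suffices to find an invertible element of $H_K$ in $R_1$. For then all the $R_j$ have the same dimension. Since $\dim R_1=b_2\geq2$, this forces $N=n$ and $b_{2j}=\dim R_0=2$ for $0<j<n$.

If $N=n+1$, then $\om*\mu$ is a nonzero multiple of $1$, so $\om$ is invertible. Let $N=n$, and suppose that $R_1$ has no invertible element. By Poincar\'e duality, for each nonzero $a\in R_1$ there is $b\in R_{-1}$ with $a*b\ne0$. Hence the two-dimensional algebra $R_0$ is not a field. Two cases remain.

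Suppose that $R_0=Ff_1\oplus Ff_2$ for orthogonal idempotents $f_i$. Every nonzero element of $f_i*R_1$ is then invertible in $f_i*H_K$, and so $\dim f_i*R_1\le1$. As $b_2\ge2$, both of these spaces are nonzero. The sum of their generators is invertible, a contradiction.

Otherwise $R_0=F\oplus Fx$ with $x*x=0$. Then $R_1*R_{-1}\subset Fx$, and so $x*R_1=0$ by duality. Since $x$ is a nonzero $K$-multiple of $\mu-c$ for some $c\in K$, we have $D*\mu=cD$ for all $D\in W$. The coefficient of $Q^\be$ in this identity is $D(\be)G_\be\mu=c_\be D$. Taking $D\ne0$ with $D(\be)=0$ gives $c_\be=0$. Hence $G_\be\mu=0$ for all $\be$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By (\ref{eq:dim}), active classes have $c_1\ge1-n$. Thus if $N\ge n$, either Theorem~\ref{thm:1}(a) or Lemma~\ref{le:betti} applies. This proves (i).

For (ii) and (iii), Theorem~\ref{thm:1} and Lemma~\ref{le:betti} leave only the case where $b_2=1$ and some active class has $c_1>0$. Then $M$ is monotone. The span of the powers of $\om$ is preserved by every $G_\be$. In (iii) this follows from (D), and in (ii) it holds because $G_\be$ takes values in $H^0\oplus H^2$. Lemmas~\ref{le:tr} and~\ref{le:am} finish the proof.
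\end{proof}

\begin{prop}\label{prop:ci}
If $M$ is a Fano complete intersection of degree at least $3$, then $\Ss(\ga)=\pm\1$ for every $\ga$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $M$ is not Fano, its canonical class is nef and Theorem~\ref{thm:1}(b) applies. Let $M$ be Fano and take $W=\R[\om]$. The monodromy group of the family of smooth complete intersections preserves $*$, and its fixed space in $H$ is the span of the powers of $\om$. This span is therefore a quantum subring, and the asymptotic invariants descend by Lemmas~\ref{le:tr} and~\ref{le:am}.

In degree at least $3$ we conclude by Proposition~\ref{prop:ci}. A projective space or quadric has a Hamiltonian circle action with an isolated semifree maximum. For the quadric $z_0z_1=\sum_{i\ge2}z_i^2$, use the weights $(1,-1,0,\dots,0)$. By McDuff--Tolman \cite{MT}, $\nu(\Ss(\ga))$ is then the maximum of the mean normalized Hamiltonian. This is positive, so the spectral invariants do not descend.
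\end{proof}

\section{Calculations with the quantum connection}\label{s:calc}

\subsection{The shift operator}

On $\Mm=H_P\otimes K[[y,z]]$ consider the operators
$$
\Theta=zy\p_y+\eps\star{},\qquad\nabla_D=z\p_D+\tilde D\star{}\quad(D\in W).
$$
The divisor axiom gives $y\p_y(\tilde D\star{})=\p_D(\eps\star{})$. Since $\star$ is commutative and associative, it follows that
\begin{equation}\label{eq:comm}
[\nabla_D,\Theta]=0,\qquad[\nabla_D,y]=0,\qquad\Theta y=y(\Theta+z).
\end{equation}
Modulo $y$ we have $\Theta=\eps\cup{}$, and so $\Theta^2\Mm\subset y\Mm$. We may therefore define the $K[[z]]$-linear {\it shift operator}
$$
\bS=y^{-1}\Theta^2:\Mm\to\Mm .
$$
The operator $\Theta$ will play the role of the equivariant parameter.

\begin{lemma}\label{le:shift}
{\rm (i)} $[\nabla_D,\bS]=0$ and $\bS\Theta=(\Theta+z)\bS$.

\NI{\rm (ii)} $\bS$ is bijective. Hence $\Theta^2\Mm=y\Mm$ and $\Mm/\Theta\Mm=H\otimes K[[z]]$. On this quotient $\nabla_D$ induces $z\p_D+U_D$.

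\NI{\rm (iii)} On $\Mm/(\Theta\Mm+z\Mm)=H_K$ the operator $\bS$ induces $S*$.
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{eq:comm}), because $y\bS\Theta=\Theta^3=\Theta y\bS=y(\Theta+z)\bS$.

Modulo $z$, the operator $\bS$ is quantum multiplication by $\tilde S=y^{-1}\eps\star\eps$. By the divisor axiom,
$$
\int_P\tilde S\cdot\eps a\equiv\sum_\be\langle\eps,\eps,\eps a\rangle^P_{\si+\be}\,Q^\be=\int_MS\,a\pmod y .
$$
So $\tilde S$ maps to the unit $S$ in the quotient ring $H_K$ of $H_P\otimes K[[y]]$. The kernel of this quotient map is the ideal $(y,\eps)$, whose square lies in $(y)$. By $y$-adic completeness $\tilde S$ is a unit. By $z$-adic completeness $\bS$ is bijective. The remaining statements follow from this and (\ref{eq:V}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\Mm_k=\sum_{i+j=k}\Theta^iz^j\Mm$. These subspaces are preserved by $\bS$, $\Theta$ and $\nabla_D$. The relations $y\Mm=\Theta^2\Mm$ and (\ref{eq:comm}) give $(y,z)^k\Mm\subset\Mm_k$ and $\Mm_{2k}\subset(y,z)^k\Mm$. Hence $\Mm=\varprojlim\Mm/\Mm_k$.

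The space $\Mm_k/\Mm_{k+1}$ is a quotient of the tensor product of $H_K$ with the forms of degree $k$ in $\Theta,z$. By Lemma~\ref{le:shift}, $\bS$ acts on the first factor by $S*$ and on the second by the unipotent substitution $\Theta\mapsto\Theta+z$. Thus $\Mm/\Mm_k$ is finite dimensional over $K$, and the eigenvalues of $\bS$ on it are among the $s_i$.

Let $\bE_i$ be the projections onto the generalized eigenspaces. Let $\bL$ be the operator that equals $\log(s_i^{-1}\bS)$ on the image of $\bE_i$. These operators are compatible as $k$ varies, and so define $K[[z]]$-linear operators on $\Mm$. We claim that $\bE_i$ commutes with $\Theta$ and $\nabla_D$, and that
\begin{equation}\label{eq:L}
[\bL,\Theta]=z,\qquad[\nabla_D,\bL]=-z\sum_i\frac{\p_Ds_i}{s_i}\,\bE_i .
\end{equation}

It is enough to check this on $\Mm/\Mm_k$. For a polynomial $f$ over $K$, Lemma~\ref{le:shift}(i) gives
$$
[f(\bS),\Theta]=z\,\bS f'(\bS),\qquad[\nabla_D,f(\bS)]=z\,(\p_Df)(\bS),
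$$
where $\p_D$ acts on the coefficients of $f$. Since $\bE_i$ is a polynomial in $\bS$, its commutator $Y$ with $\Theta$ or with $\nabla_D$ commutes with $\bE_i$. From $\bE_i^2=\bE_i$ we get $(1-2\bE_i)Y=0$, and so $Y=0$.

On the image of $\bE_i$, the unipotent operator $g=s_i^{-1}\bS$ satisfies
$$
[g,\Theta]=zg,\qquad[\nabla_D,g]=-z\frac{\p_Ds_i}{s_i}\,g.
$$
Both commutators commute with $g$, so the corresponding commutators of $\log g$ are obtained by multiplying them by $g^{-1}$. This proves (\ref{eq:L}).

Let $E_i$ be the operator induced by $\bE_i$ on $\Mm/\Theta\Mm$. It satisfies (\ref{eq:E}). Define $Za$ to be the class of $\bL\tilde a$ in $\Mm/\Theta\Mm$. The values of $E_i$ and $Z$ at $z=0$ are as stated, by Lemma~\ref{le:shift}(iii). For $a\in H$, equation (\ref{eq:V}) gives
$$
\nabla_D\tilde a\in\widetilde{U_Da}+\Theta\,\widetilde{V_Da}+\Theta^2\Mm .
$$
Using $\bL\Theta=\Theta\bL+z$, we find that modulo $\Theta\Mm$
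$$
\bL\nabla_D\tilde a\equiv ZU_Da+zV_Da,\qquad\nabla_D\bL\tilde a\equiv(z\p_DZ+U_DZ)a .
$$
Subtracting these and using (\ref{eq:L}) gives (\ref{eq:Z}).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ci}}

Let $M$ be cut out by equations of degrees $d_i\ge2$, and put
$$
d=\prod d_i,\qquad c=\prod d_i^{d_i},\qquad p(x)=\prod_i\prod_{k=1}^{d_i-1}\Bigl(x+\frac k{d_i}\Bigr),\qquad\ell=\deg p .
$$
The hypotheses say that $2\le\ell\le n$, and we have $N=n+1-\ell$. Scale $\om$ so that its class is the hyperplane class $h$. Take $W=\R h$, so that $\p:=\p_h=Q\,d/dQ$.

Split $H=H_{\rm amb}\oplus H_{\rm pr}$, where $H_{\rm amb}$ is spanned by the powers of $h$ and $H_{\rm pr}\subset H^n(M)$ is its orthogonal complement. (If $n$ is odd, $H_{\rm pr}=0$.) Put $\xi=h$ if $N>1$ and $\xi=h+Q\prod d_i!$ if $N=1$. Let
$$
\nabla=z\p+\xi*{},\qquad\Pp=\nabla^{n+1}-cQ\,z^\ell p(\nabla/z).
$$
We use two known facts:
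\begin{equation}\label{eq:giv}
\Pp1=0,\qquad\xi*H_{\rm pr}=0 .
\end{equation}
The first is Givental's quantum differential equation \cite[\S\S9--10]{Gi}. For $n\ge3$, the second is proved in \cite[\S\S2--3]{Ke}. For $n=2$, $M$ is a cubic or quartic del Pezzo surface, and $h*a=Q\sum_L(L\cdot a)L$ for $a\in H_{\rm pr}$, where $L$ runs over the $27$ or $16$ lines. This operator commutes with the irreducible action of the Weyl group on $H_{\rm pr}$. Its trace is $-36Q$ or $-20Q$, so it equals $-6Q$ or $-4Q$, as required.

\NI{\it Step 1: the form of $S$.}
In what follows, powers of $\xi$ are quantum powers. By (\ref{eq:giv}),
$$
H_{\rm amb}\otimes K=K[\xi]\big/\bigl(\xi^\ell(\xi^N-cQ)\bigr).
$$
Let $e''=(\xi^N/cQ)^\ell$ and $e'=1-e''$ be the idempotents corresponding to the two factors.

The kernel of $\xi*$ in $H_K$ is an ideal, spanned by $\xi^{\ell-1}*e'$ and $H_{\rm pr}$. The functional $a\mapsto\tr(a*)$ vanishes on the nilpotent element $\xi^{\ell-1}*e'$. It vanishes on $H_{\rm pr}$ because it is monodromy invariant. Hence this ideal consists of nilpotent elements, and
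$$
H_K=Ke'\oplus\mathfrak m\oplus\bigoplus_{0\le j<N}K\,\xi^j*e'',
$$
where the nilradical $\mathfrak m$ is spanned by $H_{\rm pr}$ and the $\xi^j*e'$ with $j\ge1$. This decomposition is graded and defined over $\Q[Q^{\pm1}]$.

Since $S$ is invertible, its coefficient of $e'$ is nonzero, and so $N$ divides the degree of $S$. We may thus choose $\si$ with $\cv(\si)=0$. Then
$$
S=(s'e'+s''e'')*\exp\eta,\qquad s',s''\in\Q^\times,\quad\eta\in\mathfrak m .
$$
By Lemma~\ref{le:tr}, $\tilde h^{n+1}=0$, and so $u_\ga(\si)=0$. It remains to show that $S=\pm1$.

\NI{\it Step 2: a differential equation.}
Equation (\ref{eq:mon}) holds with $m=0$. We may keep only those terms of $Z$ that have degree $0$ and an integer exponent of $Q$. By (\ref{eq:V}), the equation says that the map
$$
H\otimes K[[z]]\to\Mm/y\Mm,\qquad a\mapsto z\tilde a-\eps Za,
$$
intertwines $z\p+U_h$ with $\nabla_h$. Define $\Pp$ on $\Mm/y\Mm$ by the same formula as before, using $\nabla_h$ plus the scalar $\xi-h$ in place of $\nabla$.

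Put $f=Z1$, so that $f|_{z=0}=\eta$. Since $\Pp1=0$, we get $\eps\Pp f=z\Pp\tilde1$. Now $\Pp\tilde1$ is a polynomial in $Q$ and $z$, and its value at $Q=0$ is $\tilde h^{n+1}=0$. Therefore
\begin{equation}\label{eq:f}
\Pp f=zg,\qquad\text{where $g\in Q\,H[Q,z]$ is homogeneous of degree $n$.}
\end{equation}

The operator $\Pp$ respects the splitting of $H$, and $\nabla=z\p$ on the primitive part. As $f$ has degree $0$, its primitive part involves only powers $Q^{-j}$ with $j\ge1$. Suppose that this part is nonzero, and let $j$ be the least index that occurs. Since $p(-j)\ne0$, the power $Q^{1-j}$ then occurs in $\Pp f$, contrary to (\ref{eq:f}). Hence $f$ and $g$ take values in $H_{\rm amb}$.

\NI{\it Step 3: $\eta=0$.}
Let $R=\C[x]/(p)$, and let $\nabla$ act on $R\otimes K[[z]]$ by $z(\p+x)$. Put $\tau=z^N/Q$. For $r\in R$ we have
$$
\Pp(r\tau^j)=z^{n+1}\Bigl((x-j)^{n+1}r\,\tau^j-c\,p(x-j)\,r\,\tau^{j-1}\Bigr).
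$$
The roots of $p$ lie in $(-1,0)$. So $p(x-j)$ is a unit of $R$ for $j\ge1$, while it is zero for $j=0$. Consequently
\begin{equation}\label{eq:P}
\Pp\bigl(R[[\tau]]\bigr)\subset z^{n+1}R[[\tau]],
\end{equation}
and for each $r$ exactly one element of $r+\tau R[[\tau]]$ is killed by $\Pp$. Let $v$ be this element for $r=1$.

The classes $\nabla^k1$, $0\le k\le n$, form a basis of $H_{\rm amb}[Q,z]$ over $\C[Q,z]$. Define a $K[[z]]$-linear map
$$
\phi:H_{\rm amb}\otimes K[[z]]\to R\otimes K[[z]],\qquad\phi(\nabla^k1)=\nabla^kv\in z^k\bigl(x^k+\tau R[[\tau]]\bigr).
$$
It commutes with $\nabla$, because $\Pp$ is monic of order $n+1$ and kills both $1$ and $v$. By homogeneity there are complex numbers $f_{jk},g_{jk}$ with
$$
f=\sum_{j\ge0}\ \sum_{k\le\min(jN,n)}f_{jk}\,\tau^jz^{-k}\nabla^k1,\qquad
g=z^n\sum_{j\ge1}\ \sum_{k\le n-jN}g_{jk}\,\tau^{-j}z^{-k}\nabla^k1 .
$$
In particular $\phi(f)\in f_{00}+\tau R[[\tau]]$.

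Suppose that $g\ne0$, and let $j\geq1$ be the largest index that occurs in $g$. The lowest term of $z^{-n}\phi(g)$ is $\tau^{-j}\sum_kg_{jk}x^k$. It is nonzero in $R$, because $k\le n-N<\ell$. This contradicts (\ref{eq:f}) and (\ref{eq:P}). Hence $g=0$, and so $\phi(f)=f_{00}v$. In other words, $f-f_{00}\in\ker\phi$.

The image $\mathcal L$ of $\phi$ has rank $\ell$ over $K[[z]]$, since $v,\dots,\nabla^{\ell-1}v$ are independent. Hence for large $k$
$$
\nabla^k\mathcal L\subset z^kR\otimes K[[z]]\subset z\mathcal L .
$$
Thus $\mathcal L/z\mathcal L$ is an $\ell$-dimensional quotient of the $K[\xi]$-module $H_{\rm amb}\otimes K$ on which $\xi$ is nilpotent. It must be the quotient by the ideal $(e'')$. Setting $z=0$ in $f-f_{00}$, we conclude that $e'*(\eta-f_{00})=0$. But $\eta=e'*\eta$ is nilpotent. So $f_{00}=0$ and $\eta=0$.

\NI{\it Step 4: $s'=s''=\pm1$.}
Since $M$ is monotone, its quantum product and Seidel elements are defined over $\Z$ \cite[Ch.~11]{MS}. At $Q=1$, therefore, $S*$ is an automorphism of the lattice $H^{ev}(M;\Z)$. Its rational eigenvalues $s'$ and $s''$ must be $\pm1$.

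If they differ, then $2e''=1\pm S$ is integral. On the other hand, $\xi^n=\xi^n*e''=cQ\,\xi^{n-N}*e''$ and $\int_M\xi^n=d$. Hence
$$
\int_M\xi^{n-N}*2e''=\frac{2d}{cQ}.
$$
The coefficient $2d/c$ is not an integer, because $c/d=\prod d_i^{d_i-1}\ge2^\ell\ge4$. Therefore $S=\pm1$.\qed

\section{Examples}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Both manifolds are spherically monotone. By Lemma~\ref{le:am} it suffices to find a loop with $\ka(\ga)\ne0$.

\NI(i) Let $P$ be the projectivization of an $SU(n)$-bundle over $T^2\times S^2$ with $c_2=1$. Let $\zeta=c_1(\mathcal O(1))$, and let $\alpha$ be the pullback of the unit area class of $T^2$. Choose a unitary connection that is trivial over one slice $T^2\times\{pt\}$. For large $A$ it gives a closed form in the class $\zeta+A\alpha$ that is nondegenerate on the fibers of $P\to S^2$. Hence $P$ is a Hamiltonian bundle with fiber $T^2\times\C P^{n-1}$.

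Since $\cv=n\zeta$ and $\alpha$ vanishes on spheres, $\hat\om=\zeta+A\alpha$. The relation $\zeta^n+c_2\zeta^{n-2}=0$ gives $\int_P\hat\om^{n+1}=-1\neq0$.

\NI(ii) Realize $M$ as the space of $2$-planes in $\C^4\oplus\C$ that are isotropic for a symplectic form on $\C^4$. It has $n=5$, $N=4$, $b_2=1$ and degree $5$. Let $[\om]$ be the hyperplane class. Rotating the last coordinate gives a semifree circle action with moment interval $[0,1]$. Its fixed sets are a quadric threefold at level $0$ and a linear $\C P^3$ at level $1$.

The Duistermaat--Heckman density $\psi$ is therefore a polynomial of degree at most $4$ with
$$
\psi(0)=\psi(1)=0,\qquad\psi'(0)=\tfrac2{3!},\qquad\psi'(1)=-\tfrac1{3!},\qquad\int_0^1\psi=\tfrac5{5!}.
$$
These conditions force $\psi(t)=t(1-t)(2-t)/6$, so the moment map has mean $7/15$. On the section given by a point at level $0$, we thus have $|u_\ga|=7/15$, while $|\rho\cv|=2/4$. Hence $\ka(\ga)\ne0$. (This manifold is one of Fujita's K-unstable Fano manifolds \cite{Fu}.)
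\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bl}]
Write $[\om]=\alpha-\delta E$, where $\alpha$ is the pullback of $[\om_X]$ and $E$ is dual to the exceptional divisor. The span $W$ of $\alpha$, $E$ and $c_1$ satisfies the assumptions of \S\ref{ss:mon}, with $\rho_\alpha=0$.

Choose a tame almost complex structure for which the blow down map is holomorphic. All nonconstant holomorphic spheres then lie in the exceptional divisor, so each $G_\be$ takes values in the span of $E,\dots,E^n$. Also $U_\alpha=\alpha\cup{}$ and $U_EU_\alpha=U_\alpha U_E=0$. Lemma~\ref{le:tr} gives $\hat\alpha^{n+1}=\hat E^{n+1}=0$.

Applying (\ref{eq:mon1}) to $E$ and to $\alpha$, we find
$$
(V_E-\rho_Em)U_\alpha+U_EV_\alpha=\p_E(\eta*)\,U_\alpha+[U_EU_\alpha,Z_1]=\p_E(\eta*)\,U_\alpha .
$$
Evaluate this on $1$ and take constant terms. The result is $(V_{E,0}-\rho_Em)\alpha=0$, which by (\ref{eq:V}) says that $\hat E\hat\alpha=0$. Hence $\hat\om^{n+1}=(\hat\alpha-\delta\hat E)^{n+1}=0$, and Lemma~\ref{le:am} applies.
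\end{proof}

\end{document}
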